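\documentclass[pra,twocolumn,a4paper]{revtex4}
\usepackage{amsmath,amssymb}
\def\bra#1{\langle{#1}|}
\def\ket#1{|{#1}\rangle}
\def\Fl{\underline{F}_1}
\def\Fu{\overline{F}_2}
\def\da{\overline{d}_1}
\def\db{\overline{d}_2}

\begin{document}

\title{Revealing Genuine Entanglement over Any Number of Optical Paths\\ with Imperfect Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How many optical paths can be certified as genuinely entangled when the source sometimes emits more than one photon? With the best local witness so far, these emissions limit the size of the network. We remove this limit with a witness built from five probabilities that no detector clicks, measured behind local attenuators or small displacement operations. Its bound is analytical, assumes nothing about the number of photons or modes, is unchanged by dark counts, and locates the entanglement in the subspace with at most one photon per path. For a mode-matched source with autocorrelation $g$ and mean photon number $\mu$ after loss, it reveals genuine $N$-path entanglement for every $N$ as soon as $\sqrt g+g\mu<1$. It tolerates a mode mismatch of order $1/N$ and needs of order $N^2$ runs, and we prove that both scalings are optimal. With a finite list of settings that does not depend on $N$, the method extends to every nonclassical single-mode source.
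\end{abstract}
\maketitle

A photon sent through an $N$-port coupler leaves its outputs in the state $\ket{W_N}=N^{-1/2}\sum_i\ket{0,\dots,1_i,\dots,0}$. Path entanglement of this kind underlies efficient quantum repeaters~\cite{Sangouard11} and proposals for long-baseline telescopes~\cite{Gottesman12}. Before using such a network, one would like to verify that its state is genuinely entangled, i.e.\ that it is not biseparable (a mixture of states that each factorize across some bipartition). Since the nodes are far apart, methods that recombine the paths~\cite{Papp09} are not available.

Monteiro \textit{et al.}~\cite{Monteiro15} showed that small displacements followed by photon detectors are suited to this task. Their witness is violated by the lossless state $W_N$ for all $N$ and was demonstrated with up to three paths. It assumes one mode per path and uses $N^2/2+N/2+1$ measurements, including autocorrelation measurements. Caspar \textit{et al.}~\cite{Caspar22} reduced this to two settings and an autocorrelation measurement, and certified eight paths. They identified multi-photon emission as the main obstacle, and calculated that for their source it restricts their witness to 23 paths, even with a perfectly balanced state. More recently, Zaw \textit{et al.}~\cite{Zaw25} obtained witnesses from Wigner negativity. Their sufficient condition for a coupler to produce genuine entanglement is a nonclassical depth above $1-1/N$, which for a single photon means a transmission above $1-1/N$.

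The multi-photon limit cannot be removed by tuning. The witness of Ref.~\cite{Caspar22}, like the $W$-state criteria of Refs.~\cite{Guhne10,Pu18}, draws its conclusion from the Fock-state populations and the one-photon coherences. Let the source deliver $n$ photons with probability $p_n$. We show in the Appendix that a biseparable state reproduces all these quantities whenever
\begin{equation}
N\ge \frac{p_1^2}{p_0\,p_2}. \label{nogo}
\end{equation}
For any lossy source with $p_2>0$, all criteria of this type thus fail beyond some size.

Here we give a local witness whose tolerance to multi-photon emission does not depend on $N$. It starts from a known fact: light in a single delocalized mode factorizes across a bipartition only if it is in a coherent state~\cite{Aharonov66}, so that a coupler turns nonclassicality into multipartite entanglement~\cite{Vogel14}. Related ideas are used to bound the entanglement depth of atomic ensembles~\cite{Duan11,Frowis17}. It is therefore enough to check that the light is nonclassical and that all its photons occupy the same mode. Our contribution is a tight quantitative form of this statement for mixed states, together with a local way of measuring it.

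The setting is as follows. $N\ge2$ observers share a state $\rho$ in which each path may carry any number of modes and photons. Let $a_i$ be the mode of path $i$ selected by the local oscillator, $\hat n$ the total photon number in all modes, and
\begin{equation}
b=\frac1{\sqrt N}\sum_{i=1}^N a_i,\qquad \ket{\Psi_n}=\frac{b^{\dag n}}{\sqrt{n!}}\ket0 ,
\end{equation}
so that $\ket{\Psi_1}=\ket{W_N}$. We split the probability of having $n$ photons in total as
\begin{equation}
p_n=F_n+d_n,\qquad F_n=\bra{\Psi_n}\rho\ket{\Psi_n}.
\end{equation}
Thus $d_n\ge0$ is the probability of having $n$ photons that are not all in mode $b$. Let $\Pi$ project onto the qubit subspace, in which each path is either empty or holds one photon in mode $a_i$.

Our first result is the following. \textit{Suppose that $\Pi\rho\Pi$ is a sum of positive operators, each having a positive partial transpose (PPT) for some bipartition. Then}
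\begin{equation}
F_1\le d_1+\gamma\sqrt{F_1d_1}+\sqrt{2p_0F_2}+\sqrt{(2+\gamma^2)\,p_0d_2}, \label{main}
\end{equation}
\textit{where $\gamma=(N-2)/\sqrt{N-1}$.} Every biseparable state satisfies the hypothesis~\cite{Peres96,Jungnitsch11}. A violation hence proves genuine $N$-path entanglement, and shows that it is present in the qubit subspace.

For $N\ge3$ the inequality is tight. Up to a common normalization, any five non-negative numbers obeying it are approached arbitrarily well by biseparable states (see Appendix). Without two-photon terms it reads $F_1/p_1\le1-1/N$, the usual fidelity threshold for $W_N$~\cite{Haffner05}. Importantly, $N$ only appears in terms containing $d_1$ or $d_2$. When these vanish, Eq.~(\ref{main}) becomes $p_1^2\le2p_0p_2$ for every $N$, which is Klyshko's condition for classical light~\cite{Klyshko96}.

To test Eq.~(\ref{main}), each observer uses one non-photon-number-resolving detector, and we record in every run whether all $N$ detectors stay silent. As in Refs.~\cite{Monteiro15,Caspar22}, the detection inefficiency is counted as loss on the state. There are two kinds of settings, each with a parameter $0\le\tau<1$.

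In the first, every observer inserts an attenuator of transmission $1-\tau$. No detector clicks with probability
\begin{equation}
G(\tau)=\langle\tau^{\hat n}\rangle=\sum_n p_n\tau^n .
\end{equation}
In the second, every observer applies the displacement $D(-z/\sqrt N)$. The no-click event then projects~\cite{Banaszek99} onto $\ket z$, the coherent state of amplitude $z$ in mode $b$ with all other modes empty. We draw $z$ from a circular Gaussian distribution with $\langle|z|^2\rangle=\tau/(1-\tau)$, as happens when the local oscillators derive from one classical thermal beam. The average of $\ket z\bra z$ is the thermal state $(1-\tau)\sum_n\tau^n\ket{\Psi_n}\bra{\Psi_n}$. The no-click probability is thus $(1-\tau)Q(\tau)$, with
\begin{equation}
Q(\tau)=\sum_nF_n\tau^n .
\end{equation}
No phase lock to the source is needed. The thermal distribution is chosen because it gives both kinds of settings the same weights $\tau^n$. The difference
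\begin{equation}
H(\tau)=G(\tau)-Q(\tau)=\sum_{n\ge1}d_n\tau^n
\end{equation}
therefore vanishes for light in mode $b$, whatever its photon statistics.

Now fix $0<\tau<1/2$ and measure the five quantities $p_0=G(0)$, $G(\tau)$, $G(2\tau)$, $Q(\tau)$ and $Q(2\tau)$. For $\tau=1/4$, the attenuators transmit $3/4$ and $1/2$, and the displacements carry on average $1/3$ and $1$ photon over the whole network. In the manner of decoy-state estimates~\cite{Decoy,Moroder09}, we form
\begin{equation}
\begin{split}
\Fl&=\frac{4Q(\tau)-Q(2\tau)-3p_0}{2\tau},\qquad \da=\frac{H(\tau)}{\tau},\\
\Fu&=\frac{Q(2\tau)-2Q(\tau)+p_0}{2\tau^2},\\
\db&=\frac{H(2\tau)-2H(\tau)}{2\tau^2}.
\end{split}\label{decoy}
\end{equation}
The first is a lower bound on $F_1$, the others are upper bounds on $d_1$, $F_2$ and $d_2$, and all become exact as $\tau\to0$. For $\Fl>0$, our witness is
\begin{equation}
\begin{split}
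Z_N={}&\Fl-\da-\gamma\sqrt{\Fl\da}\\
&-\sqrt{2p_0\Fu}-\sqrt{(2+\gamma^2)\,p_0\db}.
\end{split}\label{witness}
\end{equation}
A value $Z_N>0$ implies that Eq.~(\ref{main}) is violated.

Dark counts that are independent of the light and of the setting multiply all five probabilities by the probability $\kappa>0$ that no dark count occurs. They multiply $Z_N$ by $\kappa$ too, and cannot change its sign. Their rate does not have to be known.

We now apply the witness to an imperfect source. Let the light have an arbitrary distribution $p_n$ after all losses, with mean $\mu>0$ and autocorrelation $g=\sum_nn(n-1)p_n/\mu^2$. In each run it occupies one mode $b'$, which may fluctuate independently of $n$. The mismatch $\epsilon$ is the average of $1-|[b,b'^\dag]|^2$. It accounts for phase noise, imbalance and imperfect overlap with the local oscillators. This model only serves to predict the outcome, and the certification does not rely on it. Our second result is that, \textit{for all $N\ge2$ and $0<\tau<1/2$,}
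\begin{equation}
\Delta\equiv1-\sqrt g-g\mu-(1+\sqrt g)\sqrt{N\epsilon}>0 \label{Delta}
\end{equation}
\textit{implies $Z_N\ge\mu\Delta>0$.}

For $\epsilon=0$, the condition is $\sqrt g+g\mu<1$, whatever the number of paths. Attenuation lowers $\mu$ and preserves $g$, so every source with $g<1$ can be used. For $g=0$, the condition is $\epsilon<1/N$, whatever the loss. Neither threshold can be improved. A coherent state has $g=1$ and $\epsilon=0$ and is separable. A photon spread evenly over $N-1$ randomly chosen paths has $g=0$ and $\epsilon=1/N$ and is biseparable.

As an example, take the source model that limits Ref.~\cite{Caspar22} to 23 paths: the state $(\ket1\bra1+p\ket2\bra2)/(1+p)$ with $p=5\times10^{-3}$, followed by a transmission of $0.3$. It has $g<0.01$ and $g\mu<0.003$. Condition (\ref{Delta}) then holds for every $N$, with room for a mismatch up to $0.66/N$. A much poorer source, with at most two photons, $g=1/4$ and $\mu=0.3$, meets Eq.~(\ref{nogo}) from $N=10$ on. For $\epsilon=0$ it still gives $\Delta=0.425$ for all $N$.

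The statistical cost grows quadratically. Without assuming independent or identical runs for the biseparable alternative, an error probability $\delta$ is reached with
\begin{equation}
R=O\!\left(\frac{N^2\ln(1/\delta)}{\kappa^2\mu^4\Delta^4}\right) \label{upper}
\end{equation}
runs. Conversely, consider any test that measures the copies one by one with local operations and classical communication. To certify a state $W_N$ received with transmission $\eta<1$, it needs
\begin{equation}
R\ge\frac{(1-\eta)N(N-1)}{4\eta^2}\ln\frac1{4\delta}. \label{lower}
\end{equation}
At fixed $\kappa$, $\mu$ and $\Delta$, the scaling of Eq.~(\ref{upper}) with $N$ is thus optimal.

Finally, the approach is not restricted to sub-Poissonian light. Fixed displacements give access to $f(z)=e^{|z|^2}\bra z\rho\ket z$. For finitely many real $h_j$ and complex $z_j$, let
\begin{equation}
Y=\sum_{j,k}h_jh_k\,f(z_j+z_k).
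\end{equation}
A negative $Y$ is a nonclassicality test of the phase-space-matrix type~\cite{Bohmann20,Park21}. Our third result is that, \textit{for $0<\tau<1$, every biseparable state obeys}
\begin{equation}
Y\ge-\Lambda\sqrt{2N\,G(\tau)H(\tau)}, \label{general}
\end{equation}
\textit{where $\Lambda=\sum_{j,k}|h_jh_k|e^{2|z_j+z_k|^2/\tau}$. Moreover, take any single-mode state that is not a mixture of coherent states, and any non-zero transmission. There is a choice of $h_j$ and $z_j$, independent of $N$, for which the output of the coupler violates Eq.~(\ref{general}) for all $N$.} Mixtures of coherent states give fully separable outputs. No-click probabilities therefore reveal genuine entanglement whenever an ideal coupler, fed by one source, produces any entanglement at all. Equation (\ref{general}) is also insensitive to dark counts, but it makes no claim about the qubit subspace.

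In conclusion, loss, dark counts and multi-photon emission from a sub-Poissonian source put no limit on the number of paths whose genuine entanglement can be certified locally. They affect the number of runs and the required precision. The price, compared with Ref.~\cite{Caspar22}, is three more settings and a thermal local oscillator, while the autocorrelation measurement and the single-mode assumption are no longer needed. The test trusts the attenuators and displacements, which must be calibrated with a precision that scales as $1/N$, and it has yet to be implemented. It remains open whether the factor $\mu^{-4}$ in Eq.~(\ref{upper}) can be lowered while keeping a threshold on $g$ that is independent of $N$.

\section*{Appendix}

\subsection{PPT bound for one bipartition}\label{s:one}

Let $\rho\ge0$, not necessarily normalized, be such that $\Pi\rho\Pi$ is PPT across $A|B$. Put $t=|A|/N$, $s=\sqrt{t(1-t)}$ and $\gamma_t=|1-2t|/s$. Since $\gamma_t^2=s^{-2}-4$ and $1/N\le t\le1-1/N$, we have $\gamma_t\le\gamma$. Define $a_A=|A|^{-1/2}\sum_{i\in A}a_i$, and $a_B$ likewise. Then
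\begin{equation}
\begin{split}
b&=\sqrt t\,a_A+\sqrt{1-t}\,a_B,\\
c&=\sqrt{1-t}\,a_A-\sqrt t\,a_B
\end{split}\label{modes}
\end{equation}
are orthogonal modes. We write $\ket{1_A}$, $\ket{1_B}$, $\ket{1_b}$, $\ket{1_c}$ for the corresponding one-photon states and $\ket{1_A1_B}=a_A^\dag a_B^\dag\ket0$.

The vectors $\ket0$, $\ket{1_A}$, $\ket{1_B}$ and $\ket{1_A1_B}$ lie in the qubit subspace and have real Fock coefficients. Positivity of the partial transpose on the span of $\ket0$ and $\ket{1_A1_B}$ gives the familiar condition~\cite{Chou05,Monteiro15}
\begin{equation}
|\bra{1_A}\rho\ket{1_B}|\le\sqrt{p_0\,\bra{1_A1_B}\rho\ket{1_A1_B}}. \label{minor}
\end{equation}

We first bound the left-hand side from below. Inverting Eq.~(\ref{modes}) gives
\begin{align}
\mathrm{Re}\bra{1_A}\rho\ket{1_B}={}&s\big(F_1-\bra{1_c}\rho\ket{1_c}\big)\nonumber\\
&+(1-2t)\,\mathrm{Re}\bra{1_b}\rho\ket{1_c}\nonumber\\
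\ge{}&s\big(F_1-d_1-\gamma_t\sqrt{F_1d_1}\big), \label{left}
\end{align}
where we used $\bra{1_c}\rho\ket{1_c}\le d_1$ and the Cauchy--Schwarz inequality.

For the right-hand side, note that $\langle\Psi_2\ket{1_A1_B}=\sqrt2\,s$ and $1-2s^2=s^2(2+\gamma_t^2)$. Hence
\begin{equation}
\ket{1_A1_B}=s\Big(\sqrt2\,\ket{\Psi_2}+\sqrt{2+\gamma_t^2}\,\ket r\Big), \label{split}
\end{equation}
where $\ket r$ is a two-photon unit vector orthogonal to $\ket{\Psi_2}$, so that $\bra r\rho\ket r\le d_2$. By the triangle inequality,
\begin{equation}
\big\|\rho^{1/2}\ket{1_A1_B}\big\|\le s\Big(\sqrt{2F_2}+\sqrt{(2+\gamma_t^2)d_2}\Big). \label{right}
\end{equation}
We insert Eqs.~(\ref{left}) and (\ref{right}) into Eq.~(\ref{minor}), divide by $s$ and use $\gamma_t\le\gamma$. This gives Eq.~(\ref{main}).

\subsection{PPT bound for mixtures of bipartitions}\label{s:mix}

The five quantities in Eq.~(\ref{main}) are linear in $\rho$, and $\sum_k\sqrt{x_ky_k}\le(\sum_kx_k)^{1/2}(\sum_ky_k)^{1/2}$. If Eq.~(\ref{main}) holds for several positive operators, it therefore holds for their sum.

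Suppose that $\Pi\rho\Pi=\sum_k\sigma_k$, where each $\sigma_k\ge0$ is PPT for some bipartition. Since $F_2$, $d_1$ and $d_2$ also involve states outside the qubit subspace, we have to extend this decomposition to $\rho$. Let $K=\rho\Pi(\Pi\rho\Pi)^{-1}$, the inverse being taken on the finite-dimensional support, and let $\rho_k=K\sigma_kK^\dag\ge0$. The operator $\Pi K$ projects onto the support of $\Pi\rho\Pi$, which contains that of $\sigma_k$. Hence $\Pi\rho_k\Pi=\sigma_k$. With $X=\rho^{1/2}\Pi$, the remainder is
\begin{equation}
\rho'=\rho-\sum_k\rho_k=\rho^{1/2}\big[1-X(X^\dag X)^{-1}X^\dag\big]\rho^{1/2}.
\end{equation}
The bracket is a projector, so $\rho'\ge0$, and $\Pi\rho'\Pi=0$. Section~\ref{s:one} applies to $\rho'$ and to each $\rho_k$. Summing proves Eq.~(\ref{main}) for $\rho$.

\subsection{Biseparable states reaching the bound}

Let $N\ge3$ and let $\mathcal C$ be the closed convex cone generated by the vectors $(p_0,F_1,d_1,F_2,d_2)$ of biseparable states. We show that $\mathcal C$ contains every non-negative vector obeying Eq.~(\ref{main}).

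The cone contains the $p_0$, $d_1$ and $d_2$ axes. They are given by the states $(a_1^\dag-a_2^\dag)^n\ket0$ with $n=0,1,2$, in which path 3 factorizes. It also contains the $F_2$ axis, as the limit of coherent states $\ket z$ with $|z|\to\infty$. We may thus assume $F_1>0$ and, $\mathcal C$ being closed, $p_0>0$. Multiplying $p_0,d_1,F_2,d_2$ by a suitable common factor in $(0,1]$ turns Eq.~(\ref{main}) into an equality, and what is removed lies in $\mathcal C$. It remains to treat the case of equality.

Take $A=\{1\}$, so that $\gamma_t=\gamma$, and
\begin{equation}
\begin{split}
\ket\psi={}&\sqrt{p_0}\ket0+\sqrt{F_1}\ket{1_b}-\sqrt{d_1}\ket{1_c}\\
&+\sqrt{F_2}\ket{\Psi_2}+\sqrt{d_2}\ket r .
\end{split}
\end{equation}
This vector only involves the modes $a_A$ and $a_B$. Let $\psi_{jk}$ be its amplitudes in their Fock basis. From Eqs.~(\ref{modes}) and (\ref{split}),
\begin{align*}
\psi_{10}\psi_{01}&=s\big(F_1-d_1-\gamma\sqrt{F_1d_1}\big),\\
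\psi_{00}\psi_{11}&=s\big(\sqrt{2p_0F_2}+\sqrt{(2+\gamma^2)p_0d_2}\big),
\end{align*}
and these are equal by assumption. The product vector with amplitudes $\psi_{j0}\psi_{0k}/\psi_{00}$ therefore agrees with $\ket\psi$ for $j+k\le2$. It has the five required values.

\subsection{From five probabilities to the witness}\label{s:decoy}

Expanding Eq.~(\ref{decoy}) gives
\begin{equation}
\begin{split}
\Fl&=F_1-\sum_{n\ge3}u_nF_n,\qquad \da=\sum_{n\ge1}\tau^{n-1}d_n,\\
\Fu&=\sum_{n\ge2}v_nF_n,\qquad\qquad\ \db=\sum_{n\ge2}v_nd_n,
\end{split}\label{series}
\end{equation}
with $u_n=(2^{n-1}-2)\tau^{n-1}$ and $v_n=(2^{n-1}-1)\tau^{n-2}$. These weights are non-negative and $v_2=1$. Hence $\Fl\le F_1$, $\da\ge d_1$, $\Fu\ge F_2$ and $\db\ge d_2$.

Suppose that Eq.~(\ref{main}) holds and $\Fl>0$. After division by $F_1$, its right-hand side is non-increasing in $F_1$ and non-decreasing in $d_1$, $F_2$ and $d_2$. We can thus substitute the four bounds, and obtain $Z_N\le0$.

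\subsection{Model of the source}\label{s:model}

Let $\epsilon'$ be the mismatch in a given run. Then $F_n$ is the average of $p_n(1-\epsilon')^n$, so that $F_1=(1-\epsilon)p_1$ and $d_n\le n\epsilon p_n$. For $\tau<1/2$ we have $u_n\le1$ and $v_n\le n-1\le n(n-1)/2$. Equation (\ref{series}) yields
\begin{equation}
\da\le\epsilon\mu,\qquad \Fu\le\tfrac12g\mu^2,\qquad\db\le\epsilon g\mu^2 . \label{b1}
\end{equation}
Since $n+1\le n(n-1)$ for $n\ge3$,
\begin{equation*}
p_1-\sum_{n\ge3}p_n=\mu-2p_2-\sum_{n\ge3}(n+1)p_n\ge\mu-g\mu^2,
\end{equation*}
and therefore
\begin{equation}
\mu(1-g\mu-\epsilon)\le\Fl\le\mu(1-\epsilon). \label{b2}
\end{equation}

Assume $\Delta>0$. Then $y=\sqrt{N\epsilon}<1$, and $\Fl>0$ because $\epsilon\le y$. With $p_0\le1$ and $2+\gamma^2\le N$, we get
\begin{equation}
\frac{Z_N}{\mu}\ge1-g\mu-\sqrt g\,(1+y)-\big[2\epsilon+\gamma\sqrt{\epsilon(1-\epsilon)}\big]. \label{b3}
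\end{equation}
The bracket equals $y\,k(y)/N$ with $k(y)=2y+\gamma\sqrt{N-y^2}$. The function $k$ is concave and $k'(1)=2-(N-2)/(N-1)>0$, so $k(y)\le k(1)=N$ on $[0,1]$. The bracket is thus at most $y$, and the right-hand side of Eq.~(\ref{b3}) is at least $\Delta$.

\subsection{Criteria that ignore multi-photon coherences}

Consider the output $\rho=\sum_np_n\ket{\Psi_n}\bra{\Psi_n}$ of a perfect coupler, with $p_0,p_2>0$. Put $x=\sqrt{p_1/(Np_0)}$ and
\begin{equation}
\ket{\phi_i}=\big(1+xa_i^\dag\big)\Big(1+x\sum_{j\ne i}a_j^\dag\Big)\ket0 .
\end{equation}
The operator $(p_0/N)\sum_i\ket{\phi_i}\bra{\phi_i}$, averaged over a common phase shift, is biseparable. It has vacuum weight $p_0$ and one-photon block $p_1\ket{W_N}\bra{W_N}$. Its only other populations are those of the states $a_i^\dag a_j^\dag\ket0$ with $i\ne j$, which equal $2p_1^2/(p_0N^3)$. In $\rho$, they equal $2p_2/N^2$. Under condition (\ref{nogo}), we can thus add products of Fock states until all populations match those of $\rho$. The result is the announced biseparable state.

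The witness of Ref.~\cite{Caspar22} is bounded there by an operator $\widetilde{\mathcal W}$ that only involves populations and the one-photon block, and is compared with the biseparable maximum of $\widetilde{\mathcal W}$. It is therefore covered by this argument.

\subsection{Inefficient detectors, unbalanced networks and entanglement depth}

An inefficient detector is an ideal one preceded by loss. This loss commutes with the attenuators, which we take to act equally on all modes. It can also be moved in front of a displacement, whose amplitude is then rescaled~\cite{Monteiro15}. All amplitudes above are the rescaled ones, and $\rho$ is the state after the loss. Local loss preserves biseparability, so if $\rho$ is genuinely entangled, so was the incoming state.

In Secs.~\ref{s:one}, \ref{s:mix}, \ref{s:decoy} and \ref{s:model}, $N$ matters only through the range $1/N\le t\le1-1/N$, and need not be an integer. This has two consequences.

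First, let $b=\sum_iw_ia_i$ with $w_i>0$ and $\sum_iw_i^2=1$, as produced by unequal losses. We use displacements $D(-zw_i)$ and set $t=\sum_{i\in A}w_i^2$ and $a_A=t^{-1/2}\sum_{i\in A}w_ia_i$. Equations (\ref{main}), (\ref{witness}) and (\ref{Delta}) then hold with $N$ replaced by $1/\min_iw_i^2$.

Second, take a balanced network and an integer $1\le m\le N/3$. A product of blocks of at most $N-m$ paths factorizes across a bipartition with at least $m$ paths on each side. Indeed, either one block has at least $m$ paths, or we can merge blocks until their size lies between $m$ and $2m$. A violation with $N$ replaced by $N/m$ thus shows that more than $N-m$ paths are entangled. For a fixed fraction $m/N$, the tolerated mismatch is independent of $N$.

\subsection{Number of runs}

We linearize the three square roots of Eq.~(\ref{main}) with $\sqrt{xy}\le\lambda x+y/(4\lambda)$. For $0<\lambda_1<1$ and $\lambda_2,\lambda_3>0$, every state obeying Eq.~(\ref{main}) has $L\le0$, where
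\begin{equation}
\begin{split}
L={}&(1-\lambda_1)\Fl-\Big(1+\frac{\gamma^2}{4\lambda_1}\Big)\da\\
&-(\lambda_2+\lambda_3)p_0-\frac{\Fu}{2\lambda_2}-\frac{(2+\gamma^2)\db}{4\lambda_3}.
\end{split}
\end{equation}
For the source of Sec.~\ref{s:model}, the three pairs $(x,y)$ are $(\Fl,\gamma^2\da)$, $(p_0,2\Fu)$ and $(p_0,(2+\gamma^2)\db)$. By Eqs.~(\ref{b1}) and (\ref{b2}), they are bounded above by
\begin{equation*}
(x_j,y_j)=\big((1-\epsilon)\mu,\gamma^2\epsilon\mu\big),\ (1,g\mu^2),\ (1,N\epsilon g\mu^2).
\end{equation*}
We choose $\lambda_j=\frac12\sqrt{y_j/x_j}+\mu\Delta/(6x_j)$, for which $\epsilon<1/N$ gives $\lambda_1<5/6$. Then $\lambda_jx_j+y_j/(4\lambda_j)\le\sqrt{x_jy_j}+\mu\Delta/6$. Each linearization costs at most $\mu\Delta/6$ with respect to the estimate leading to Eq.~(\ref{b3}), so $L\ge\mu\Delta/2$.

Take $\tau=1/4$. Write $\kappa L=\sum_{k=1}^5\ell_kP_k$ in terms of the raw no-click probabilities $P_k$, and let $C=\sum_k|\ell_k|$. We have $\mu<2$, because $\mu-1\le g\mu<1$. Together with $\lambda_1\ge\Delta/6$ and $\mu\Delta/6\le\lambda_{2,3}\le\mu$, this gives $C=O(N/(\mu\Delta))$.

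In each run, setting $k$ is chosen with probability $|\ell_k|/C$, independently of the state. The score is $C\,\mathrm{sign}(\ell_k)$ if no detector clicks, and $0$ otherwise. If the state in each run is biseparable given the past, the score has a non-positive conditional mean. By the Azuma--Hoeffding inequality~\cite{Hoeffding63}, its average over $R$ runs reaches $\theta>0$ with probability at most $e^{-R\theta^2/(2C^2)}$. For $\theta=\kappa\mu\Delta/4$, the same expression bounds the probability that independent runs of our source stay below $\theta$. Hence $R\ge32C^2\ln(1/\delta)/(\kappa\mu\Delta)^2$ suffices, which is Eq.~(\ref{upper}). A calibration error of at most $\xi$ on each $P_k$ is covered by raising the threshold by $C\xi$.

For Eq.~(\ref{lower}), we use that a vacuum background limits the information available to local measurements, an effect known from interferometry~\cite{Tsang11}. Let $\rho=(1-\eta)\ket0\bra0+\eta\ket{W_N}\bra{W_N}$. Let $\sigma$ be the biseparable state in which $W_N$ is replaced by $W_{N-1}$ on $N-1$ randomly chosen paths. With $\ket{1_i}=a_i^\dag\ket0$,
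\begin{equation}
\rho-\sigma=\omega\sum_{i\ne j}\ket{1_i}\bra{1_j},\qquad\omega=\frac{\eta}{N(N-1)}.
\end{equation}
On the qubit subspace, a measurement of one copy by local operations and classical communication can be refined into product vectors $\ket\phi$ with $\sum_\phi\ket\phi\bra\phi=\Pi$.

If $\langle0\ket\phi=0$, at most one of the $\langle1_i\ket\phi$ is non-zero, and the outcome is equally likely for $\rho$ and $\sigma$. Otherwise let $\beta_i=\langle1_i\ket\phi/\langle0\ket\phi$, so that
\begin{equation*}
\bra\phi(\rho-\sigma)\ket\phi=\omega\,|\langle0\ket\phi|^2\sum_{i\ne j}\beta_i^*\beta_j .
\end{equation*}
For a uniformly random subset $A$ of the paths, $\sum_{i\ne j}\beta_i^*\beta_j=4\,\mathbb E_A\sum_{i\in A,j\notin A}\beta_i^*\beta_j$. By convexity,
\begin{align}
\Big|\sum_{i\ne j}\beta_i^*\beta_j\Big|^2&\le16\,\mathbb E_A\Big|\sum_{i\in A}\beta_i\Big|^2\Big|\sum_{j\notin A}\beta_j\Big|^2\nonumber\\
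&=16\,\mathbb E_A\frac{|\langle\Phi_A\ket\phi|^2}{|\langle0\ket\phi|^2},
\end{align}
where $\ket{\Phi_A}=\sum_{i\in A,j\notin A}a_i^\dag a_j^\dag\ket0$ and the equality holds because $\ket\phi$ is a product. We have $\mathbb E_A\|\Phi_A\|^2=N(N-1)/4$ and $\bra\phi\sigma\ket\phi\ge(1-\eta)|\langle0\ket\phi|^2$. The $\chi^2$ divergence between the two outcome distributions thus obeys
\begin{equation}
\sum_\phi\frac{\bra\phi(\rho-\sigma)\ket\phi^2}{\bra\phi\sigma\ket\phi}\le\frac{4\eta^2}{(1-\eta)N(N-1)}.
\end{equation}
This also bounds the relative entropy per run. By the chain rule, the relative entropy $\mathcal D$ of $R$ runs is at most $R$ times larger, even if each measurement depends on earlier results. The two error probabilities of any test sum to at least $e^{-\mathcal D}/2$~\cite{Tsybakov09}. If both are at most $\delta$, Eq.~(\ref{lower}) follows.

\subsection{Arbitrary nonclassical sources}

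Let $n_\perp=\hat n-b^\dag b$ count the photons outside mode $b$. We first show that a product state with small $\langle n_\perp\rangle$ is nearly coherent. Let $\ket\varphi$ be a unit vector of finite mean photon number that factorizes across $A|B$. Put $\beta=\langle b\rangle$ and $V_A=\langle a_A^\dag a_A\rangle-|\langle a_A\rangle|^2\ge0$, and define $V_B$ likewise. The two sides are uncorrelated, so Eq.~(\ref{modes}) gives
\begin{align*}
\langle(b-\beta)^\dag(b-\beta)\rangle&=tV_A+(1-t)V_B,\\
\langle n_\perp\rangle\ge\langle c^\dag c\rangle&\ge(1-t)V_A+tV_B .
\end{align*}
The first line is therefore at most $(N-1)\langle n_\perp\rangle$. The operator $(b-\beta)^\dag(b-\beta)+n_\perp$ is a displaced total photon number, with unique ground state $\ket\beta$ and unit gap. It thus dominates $1-\ket\beta\bra\beta$, and
\begin{equation}
1-|\langle\beta\ket\varphi|^2\le N\bra\varphi n_\perp\ket\varphi . \label{near}
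\end{equation}

Next, let $\ket{E_z}=e^{zb^\dag}\ket0$, $S=(\tau/2)^{\hat n/2}$ and $\zeta_j=z_j\sqrt{2/\tau}$. Since $f(z)=\bra{E_z}\rho\ket{E_z}$ and $S\ket{E_{\zeta_j+\zeta_k}}=\ket{E_{z_j+z_k}}$, we have $Y=\langle SOS\rangle$ with
\begin{equation}
O=\sum_{j,k}h_jh_k\ket{E_{\zeta_j+\zeta_k}}\bra{E_{\zeta_j+\zeta_k}} .
\end{equation}
This operator satisfies $\|O\|\le\Lambda$ and
\begin{equation}
\bra\beta O\ket\beta=e^{-|\beta|^2}\Big(\sum_jh_je^{2\mathrm{Re}(\zeta_j^*\beta)}\Big)^2\ge0 .
\end{equation}

Let $\ket\psi$ be any pure state that factorizes across a bipartition. As $S$ is a product of local filters, $\ket\varphi=S\ket\psi/\|S\psi\|$ also factorizes, and its mean photon number is finite. The trace norm of $\ket\varphi\bra\varphi-\ket\beta\bra\beta$ is $2(1-|\langle\beta\ket\varphi|^2)^{1/2}$. Equation (\ref{near}) then gives $\bra\varphi O\ket\varphi\ge-2\Lambda(N\bra\varphi n_\perp\ket\varphi)^{1/2}$, that is,
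\begin{equation}
Y\ge-2\Lambda\sqrt{N\bra\psi S^2\ket\psi\bra\psi S^2n_\perp\ket\psi}.
\end{equation}
Clearly $\langle S^2\rangle\le G(\tau)$. In the $n$-photon sector, $n_\perp\le n(1-\ket{\Psi_n}\bra{\Psi_n})$. Together with $n2^{-n}\le1/2$, this gives $\langle S^2n_\perp\rangle\le H(\tau)/2$, which proves Eq.~(\ref{general}) for $\ket\psi$. The inequality extends to mixtures because $\sqrt{GH}$ is concave, and to their limits because all the operators involved are bounded.

It remains to exhibit a violation. Loss only rescales the argument of the normally ordered characteristic function, so a nonclassical state stays nonclassical. Let $\rho_s$ be the state after the loss. The coupler places it in mode $b$ and leaves all other modes empty. Then $H(\tau)=0$, and $f(z)=e^{|z|^2}\bra z\rho_s\ket z$ does not depend on $N$. We only need one choice of $h_j$ and $z_j$ with $Y<0$.

We use the Widder--Devinatz theorem~\cite{Devinatz55}: if a continuous function $f$ on $\mathbb R^2$ satisfies $\sum_{j,k}h_jh_kf(z_j+z_k)\ge0$ for all finite families of real $h_j$ and points $z_j$, then it is the two-sided Laplace transform of a positive measure. If $Y$ were never negative, we would thus have $f(z)=\int e^{2\mathrm{Re}(z^*\beta)}d\nu(\beta)$ with $\nu\ge0$, that is,
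\begin{equation}
\bra z\rho_s\ket z=\int e^{-|z-\beta|^2}\,e^{|\beta|^2}d\nu(\beta).
\end{equation}
Integrating over $d^2z/\pi$ shows that $e^{|\beta|^2}d\nu(\beta)$ is a probability measure. The Husimi function determines the state, so $\rho_s$ would be a mixture of coherent states, contrary to our assumption.

\end{document}
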